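\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{indentfirst}
\usepackage{cite}
\usepackage[margin=1in]{geometry}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Overcharging the charged AdS black hole in Rastall gravity\\ by Dirac waves with full backreaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the absorption of a classical massless charged Dirac field by a charged AdS black hole in Rastall gravity, which includes Einstein gravity, without the test-field approximation. We construct smooth spherically symmetric solutions of the coupled equations in which a pulse of energy $E>0$ and charge $q>0$ enters from the AdS boundary. If the pulse is short, or if the black hole is large, we prove that the geometry is close to a charged Vaidya metric, even inside the radius where a charged particle would turn back. The pulse can decrease the area of the apparent horizon of any non-extremal black hole. If the total mass is below the extremal mass of the total charge, the horizon is destroyed and a light ray from the curvature singularity reaches the boundary in finite time. Every charged black hole of this family can be overcharged in this way, however far it is from extremality, and for any nonzero value of the fermion charge. Large black holes can be overcharged even by orthonormal one-particle states that obey the exclusion principle. Vacuum polarization is not included.
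\end{abstract}

\section{Introduction}

The event horizon of a black hole keeps its singularity out of sight of distant observers. The weak cosmic censorship conjecture (WCCC) of Penrose \cite{Penrose} asserts that this is the general situation. One way to find out which properties of matter are needed for it is to try to remove the horizon of an existing black hole.

Wald made the first such attempt with test particles \cite{Wald}. An apparent counterexample near extremality \cite{Hubeny} was excluded by Sorce and Wald at second order \cite{SW}. Their analysis has been extended to charged AdS black holes \cite{WJ} and to all perturbative orders \cite{WKL,LWL}, and it has been recast in terms of trapped surfaces \cite{FYY}. These works assume the null energy condition or the second law. In the extended phase space, where the cosmological constant acts as a pressure, Gwak reported a violation of the second law \cite{Gwak}. Hu, He, Li and Li \cite{HHLL} applied his method to a fermion falling into the charged AdS black hole of Rastall gravity. They concluded that an extremal black hole stays extremal, while a near-extremal one might be overcharged. Their calculation is infinitesimal, and its outcome depends on variations that the field equations have not fixed. It also equates the energy of the particle with the change of the internal energy, a step criticized in \cite{HOP}.

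Fermions are nevertheless a special case, because the classical Dirac field has no superradiance and does not obey the null energy condition. Richartz and Saa \cite{RS} used the absorption of charged waves to challenge the WCCC near extremality. D\"uzta\c{s} \cite{Duztas} and T\'oth \cite{Toth} showed that a Dirac test field can push an extremal black hole past the extremality bound. These are the results closest to ours. They compare conserved charges on a fixed background and do not construct the resulting spacetime. The escape of light from a near-extremal interior was recently studied in \cite{Kh}, with a negative energy flux modelled by a two-dimensional field theory. Nonlinear stability of the Schwarzschild black hole with a neutral massless Dirac field is treated in \cite{Tres}. To our knowledge, no solution of the coupled Einstein--Maxwell--Dirac equations has been shown to overcharge a spherical, electrically charged black hole.

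In this paper we construct such solutions. The initial black hole is exact and need not be close to extremality. The injected energy is positive, and the changes of mass and charge are finite. We follow the solution until a light ray from the singularity arrives at infinity, so no assumption about the final state is made. The main step is a bound on the reflected wave, which is small because the electric field makes its source oscillate.

The paper is organized as follows. Section 2 reviews the black hole. In Section 3 we derive the coupled equations and prove the existence and the estimates of their solutions. Section 4 treats the first and second laws, Section 5 treats the WCCC, and Section 6 contains our conclusions. We use $G=c=\hbar=1$ and Gaussian units.

\section{A brief review of the charged AdS black hole in Rastall gravity}

The Rastall equation \cite{Rastall} with a cosmological constant is
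\begin{equation}
G_{\mu\nu}+\lambda g_{\mu\nu}R+\Lambda g_{\mu\nu}=8\pi T_{\mu\nu},\label{rastall}
\end{equation}
where the coupling constant has been absorbed in $\lambda$. We take $\Lambda<0$ and $\lambda<1/4$. The Maxwell equations and the ordinary Dirac equation imply $\nabla_\mu T^{\mu\nu}=0$. For $\lambda\ne0$, Eq.~(\ref{rastall}) then forces the trace of $T_{\mu\nu}$ to be constant. This is automatic for massless fermions, which are the case we consider. Since $T^\mu{}_\mu=0$, we have $R=4\Lambda/(1-4\lambda)$, and Eq.~(\ref{rastall}) is equivalent to
\begin{equation}
G_{\mu\nu}-\frac{3}{L^2}g_{\mu\nu}=8\pi T_{\mu\nu},\qquad L^2=-\frac{3(1-4\lambda)}{\Lambda}.\label{einstein}
\end{equation}
This is an instance of the known relation between the two theories \cite{Visser}. The Rastall parameter enters our results only through $L$.

The black hole of Ref.~\cite{HHLL} is
\begin{equation}
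ds^2=-h\,dv^2+2\,dv\,dr+r^2d\Omega^2,\qquad h=1-\frac{2M}{r}+\frac{Q^2}{r^2}+\frac{r^2}{L^2},\label{bh}
\end{equation}
with $Q>0$. It is useful to write
\begin{equation}
h=\frac2r\,[\mu_Q(r)-M],\qquad \mu_Q(r)=\frac12\Big(r+\frac{Q^2}{r}+\frac{r^3}{L^2}\Big).\label{mu}
\end{equation}
The function $\mu_Q$ is strictly convex. Its minimum $M_e(Q)$ is attained at $r_e(Q)$, where
\begin{equation}
Q^2=r_e^2+\frac{3r_e^4}{L^2},\qquad M_e(Q)=r_e+\frac{2r_e^3}{L^2}.
\end{equation}
Horizons $r_-\le r_e\le r_+$ exist exactly when $M\ge M_e(Q)$. The radius $r_e$ increases with $Q$, and $M_e'=Q/r_e$. The function $M_e$ is convex, because $\mu_Q(r)$ is jointly convex in $(Q,r)$, and it grows like $Q^{3/2}$.

With $T=h'(r_+)/4\pi$, $S=\pi r_+^2$, $\Phi=Q/r_+$, $P=-\Lambda/8\pi$ and $V=4\pi r_+^3/[3(1-4\lambda)]$, the first law reads
\begin{equation}
dM=T\,dS+\Phi\,dQ+V\,dP.\label{first}
\end{equation}
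The pressure is a constant of Eq.~(\ref{rastall}), so $dP=0$ in any absorption process governed by that equation.

\section{Charged fermion absorption with backreaction}

\paragraph{The field equations.}
We put $x=1/r$, so that the AdS boundary is $x=0$, and write
\begin{gather}
ds^2=x^{-2}\big[-2N\,dv\,(dx+s\,dv)+d\Omega^2\big],\qquad A=-\phi\,dv,\label{metric}\\
s=\tfrac12NH,\qquad H=L^{-2}+x^2-2Mx^3+Q^2x^4.
\end{gather}
Now $N,M,Q,\phi$ depend on $(v,x)$. For $N=1$ and constant $M,Q$ this is Eq.~(\ref{bh}). Outgoing radial light rays are the integral curves of $\ell=\partial_v-s\partial_x$. A sphere is trapped when $H<0$.

The fermions have charge $e>0$ and fill $n$ closed shells of angular momentum $k-\frac12$, where $k\ge1$ is a fixed integer. The $2k$ members of a shell share their radial functions, so the total current and stress tensor are spherically symmetric \cite{FSY}.

By conformal invariance we may solve the Dirac equation in the product metric inside the brackets of Eq.~(\ref{metric}). On the eigenspace of the Dirac operator of the unit sphere with eigenvalue $k$, it becomes a two-dimensional Dirac equation with mass $k$. In null coordinates $(u,v)$ the two-dimensional metric is $-2Nx_u\,du\,dv$, and the Lagrangian is
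\begin{equation}
\re\big(ia^\dagger D_ua+i\tilde b^\dagger D_v\tilde b\big)-2w\sqrt{x_u}\,\re(a^\dagger\tilde b),\qquad w=k\sqrt{N/2},
\end{equation}
with $D=\partial-ieA$. Here $a,\tilde b\in\mathbb C^n$ are the ingoing and outgoing amplitudes, with one component for each shell. They are normalized so that $|a|^2dv$ and $|\tilde b|^2du$ count fermions. The components of $\tau=4\pi r^2T^{\rm Dirac}$ are
\[
\tau_{vv}=\re(ia^\dagger D_va),\qquad \tau_{uu}=\re(i\tilde b^\dagger D_u\tilde b),\qquad \tau_{uv}=w\sqrt{x_u}\,\re(a^\dagger\tilde b).
\]

We return to the coordinates $(v,x)$ and set $\tilde b=\sqrt{x_u}\,b$. Since $\ell x_u=-s_xx_u$, the Dirac equation becomes
\begin{align}
a_x&=-iwb,\label{da}\\
b_v-sb_x-\tfrac12s_xb+ie\phi b&=-iwa.\label{db}
\end{align}
The components $\tau(\partial_x,\partial_x)$, $\tau(\ell,\partial_x)$ and $\tau(\ell,\ell)$ are, respectively,
\begin{equation}
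p=\re(ib^\dagger b_x),\qquad z=w\re(a^\dagger b),\qquad J=\re(ia^\dagger a_v)-e\phi|a|^2-sz.
\end{equation}
Let $\tilde M=M-xQ^2/2$. The nonangular components of Eq.~(\ref{einstein}) are
\[
N_r/N=\tau_{rr}/r,\qquad \tilde M_r=Q^2/2r^2-\tau^v{}_v,\qquad \tilde M_v=\tau^r{}_v.
\]
Together with the Maxwell equations they give the radial equations
\begin{equation}
N_x=-x^3Np,\quad Q_x=-e|b|^2,\quad \phi_x=NQ,\quad M_x=-exQ|b|^2-\frac zN-\frac{Hp}2,\label{radial}
\end{equation}
and the two constraints
\begin{equation}
Q_v=e\big(|a|^2-s|b|^2\big),\qquad N\tilde M_v=J-s^2p.\label{constr}
\end{equation}
All these equations are regular at $x=0$. When $s$ is differentiated with the help of Eq.~(\ref{radial}), the terms containing $p$ cancel, and
\begin{equation}
s_x=N\big(x-3Mx^2+2Q^2x^3\big)+x^3z.\label{sx}
\end{equation}

It is enough to impose the constraints at $x=0$. Indeed, Eqs.~(\ref{da}) and (\ref{db}) give $(|b|^2)_v+(|a|^2-s|b|^2)_x=0$, which propagates the first constraint in $x$. With $\Xi=s[w\re(a^\dagger b_x)-zw_x/w]$, they also give
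\[
J_x+N(z/N)_v=\Xi-eNQ|a|^2,\qquad sp_v-(s^2p)_x=-\Xi+eNQs|b|^2.
\]
From $\tilde M_x=-Q^2/2-z/N-Hp/2$ and $H_v=-2x^3\tilde M_v$ we get
\[
(N\tilde M_v)_x=-NQQ_v-sp_v-N(z/N)_v.
\]
Combining these three identities with the first constraint yields $(N\tilde M_v-J+s^2p)_x=0$. The angular Einstein equation then follows from the Bianchi identity, since $dr\neq0$.

\paragraph{The experiment.}
For $v\le0$ the solution is the black hole (\ref{bh}) with parameters $M_0,Q_0$, and $a=b=0$. At $x=0$ we impose
\begin{equation}
N=1,\qquad\phi=0,\qquad a=\chi(v)+\rho(v)\sqrt{s_0}\,b,\qquad s_0=\frac1{2L^2}.\label{bc}
\end{equation}
The incident wave $\chi$ is smooth and supported in $v>0$. The reflection coefficient $\rho$ is smooth and real, with $|\rho|\le1$ and $\rho\chi=0$. Thus the boundary is open during the injection, and afterwards it may be left open or made perfectly reflecting. The injected mass and charge are described by
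\begin{equation}
\hat M(v)=M_0+\int_0^v\re(i\chi^\dagger\chi')\,dv',\qquad \hat Q(v)=Q_0+e\int_0^v|\chi|^2dv'.\label{hat}
\end{equation}
At $x=0$, Eq.~(\ref{db}) gives $\re(ib^\dagger b_v)=s_0p+z$. The constraints there become
\begin{equation}
Q_v=\hat Q'-e(1-\rho^2)s_0|b|^2,\qquad M_v=\hat M'-(1-\rho^2)s_0(z+s_0p).\label{bdy}
\end{equation}
The total mass and charge are therefore conserved when $\rho=1$.

We shall compare the solution with the charged Vaidya metric \cite{BV}, given by $N=1$, $M=\hat M(v)$ and $Q=\hat Q(v)$. Its function $s$ is denoted by $\hat s$.

Fix $x_0>0$ and $v_f>0$. Let $x=X(v)$ be the outgoing ray with $X(0)=x_0$. We solve the equations in
\begin{equation}
\mathcal D=\{0\le v\le v_*,\ 0\le x\le X(v)\},
\end{equation}
where $v_*$ is $v_f$ or the time at which $X$ vanishes, whichever comes first. The inner edge of $\mathcal D$ is null, so it needs no boundary condition. With norms of $\chi$ taken on $[0,v_f]$, we define
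\begin{equation}
\alpha=\|\chi\|_{L^1},\qquad \beta^2=\min\Big\{\alpha^2,\ \frac{\log(2+e)}{e}\|\chi\|_{L^2}^2\Big\},\qquad \varepsilon=(1+e)\beta^2.\label{eps}
\end{equation}
We assume that $|\hat M|,\hat Q\le K$ on $[0,v_f]$ and that $\varepsilon\le1$. Below, $C$ denotes constants that depend only on $L,k,Q_0,x_0,v_f,K$. In particular they do not depend on $e,n,\chi,\rho$. From $\alpha^2\le v_f\|\chi\|_{L^2}^2$ and $e\|\chi\|_{L^2}^2\le K$ we have
\begin{equation}
\beta\le\alpha,\qquad\alpha^2\le C\varepsilon,\qquad(1+e)\alpha^2\le C.\label{elem}
\end{equation}

\paragraph{Local existence.}
We use an iteration along light rays of the kind used for scalar fields in \cite{Chr}. Suppose that the solution is known at a time $v_1$ with $X(v_1)>0$, and extend $b(v_1,\cdot)$ smoothly to $0\le x\le X(v_1)+2$. In the term $sb_x$ of Eq.~(\ref{db}), multiply $s$ by a cutoff that equals one for $x\le X(v_1)+1$ and vanishes near the right end. For a short time this changes nothing in $\mathcal D$.

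Given a trial function $b$, Eqs.~(\ref{da}), (\ref{radial}), (\ref{bc}) and (\ref{bdy}) determine $N,Q,a,\phi,M$, in this order, by quadratures. If $b$ is of class $C^j$ in $x$ with $j\ge1$, then so are $wa$, $\phi$ and, by Eq.~(\ref{sx}), $s_x$. Thus no derivative is lost when we solve the linear transport equation (\ref{db}) for the next trial function. Its backward characteristics stay in the strip, because $s=s_0>0$ at $x=0$. Integration along them shows that, for a short time, the iteration preserves a ball of $C^0_vC^2_x$ and is a contraction in $C^0_vC^1_x$.

For $j\ge2$, the $j$-th $x$-derivative of Eq.~(\ref{db}) is a transport equation for $\partial_x^jb$. Its right side is affine in $\partial_x^jb$, with coefficients bounded in terms of the lower derivatives. Hence the limit is smooth in $x$, and then in $v$ by the equations. For the same reason the solution can be continued as long as $X>0$ and $X$, $b$, $b_x$ remain bounded.

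\paragraph{Estimates for the geometry.}
Let $\|\cdot\|$ be the $L^2$ norm on $[0,X(v)]$, and put
\begin{gather*}
\mathcal E_j(v)=\|\partial_x^jb\|^2+s_0\int_0^v|\partial_x^jb(v',0)|^2dv'\qquad(j=0,1),\\
Y(v)=\sup_{v'\le v}\Big[(1+e)\mathcal E_0+\frac{\mathcal E_1}{1+e}+\sup_x|b|^2\Big].
\end{gather*}
Note that $(\mathcal E_0\mathcal E_1)^{1/2}\le Y$. Let $x_*=\max\{x_0,2K/Q_0^2\}$, so that $\hat s>0$ for $x\ge x_*$. We work on a time interval on which
\begin{equation}
X\le x_*+1,\qquad Y\le\min\{1,Q_0/2\},\label{boot}
\end{equation}
and we shall improve both bounds. We abbreviate
\[
d(v)=\|b\|+|b(v,0)|\le2\sqrt Y,\qquad \Gamma(v)=1+|\chi(v)|,
\]
and note that $\int_0^{v_f}\Gamma\,dv\le C$.

Since $|p|\le|b||b_x|$, Eqs.~(\ref{da}), (\ref{radial}), (\ref{bc}) and (\ref{bdy}) give
\begin{equation}
|\log N|\le CY,\qquad|Q-\hat Q|\le e\mathcal E_0\le Y,\qquad|a-\chi|\le Cd.\label{NQ}
\end{equation}
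In particular $Q\ge Q_0/2$ and $|z|\le C(|\chi|+d)|b|$. Integrating the second equation in (\ref{bdy}) gives $|M(v,0)-\hat M|\le C(\alpha\sqrt Y+Y)$. The last equation in (\ref{radial}) has the form
\[
(M-\hat M)_x=x^3p\,(M-\hat M)+O\big(e|b|^2+|z|+|p|\big),
\]
so Gronwall's inequality in $x$ yields
\begin{equation}
|M-\hat M|\le C\big(\alpha\sqrt Y+Y+|\chi|\,\|b\|\big).\label{Mest}
\end{equation}
It follows that $|a|,|M|,|s|,|s_x|\le C\Gamma$. We differentiate Eq.~(\ref{sx}) and use $z_x=zw_x/w+w\re(a^\dagger b_x)$ to obtain
\begin{equation}
|s_{xx}|\le C\big[\Gamma+e|b|^2+\Gamma|b||b_x|+(|\chi|+d)|b_x|\big].\label{sxx}
\end{equation}
The integral of the last term over $x$ and $v$ is at most $C(\alpha+\sup\mathcal E_0^{1/2})\sup\mathcal E_1^{1/2}$. This is bounded, by Eqs.~(\ref{elem}) and (\ref{boot}). The other terms also have bounded integrals, and so
\begin{equation}
\iint|s_{xx}|\,dx\,dv\le C.\label{sint}
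\end{equation}

\paragraph{Estimates for the reflected wave.}
Let $x=\xi(v,u)$ be the outgoing ray with $\xi(0,u)=u\in[0,x_0]$. These rays fill $\mathcal D$. Those that have not reached $x=0$ before time $v$ have labels in an interval $I(v)$, which shrinks as $v$ grows. From $\xi_u=\exp(-\int_0^v s_x\,dv')$ and Eq.~(\ref{sint}) we get
\begin{equation}
C^{-1}\le\xi_u\le C,\qquad\int_{I(v)}|\xi_{uu}|\,du\le C.\label{xi}
\end{equation}
Along a ray we define
\[
\Theta=\int_0^v\phi\,dv',\qquad \mathcal A=w\sqrt{\xi_u},\qquad B=\sqrt{\xi_u}\,\exp(ie\Theta)\,b,
\]
and we keep $B$ constant after the ray has reached the boundary. Then Eq.~(\ref{db}) integrates to
\begin{equation}
B(v,u)=-i\int_0^v\mathbf 1_{I(t)}(u)\,\mathcal A(t,u)\exp\big(ie\Theta(t,u)\big)\,a\big(t,\xi(t,u)\big)\,dt.\label{duh}
\end{equation}
For the rays that leave at $x=0$ we have $\xi_u\,du=s_0\,dv$. Hence $\int_0^{x_0}|B|^2du=\mathcal E_0(v)$.

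Let $\mathcal T\chi$ be the right side of Eq.~(\ref{duh}) with $a$ replaced by $\chi(t)$. Clearly $\|\mathcal T\chi\|_{L^2_u}\le C\alpha$. A second bound follows from H\"ormander's method for oscillatory integral operators \cite{Hor}, which applies because the mixed derivative of the phase is the electric field. We give the details, since our coefficients have only bounded variation uniformly in $e$.

For $t<t'$ the kernel of $\mathcal T^*\mathcal T$ is
\[
\mathcal K(t,t')=\int_{I(t')}\mathcal A(t,u)\mathcal A(t',u)\exp\big(ie[\Theta(t',u)-\Theta(t,u)]\big)\,du.
\]
The $u$-derivative of the square bracket is $\vartheta=\int_t^{t'}NQ\,\xi_u\,dv$. The integrals $\int|N_x|dx$ and $\int|Q_x|dx$ are bounded. With Eq.~(\ref{xi}) and $Q\ge Q_0/2$, this gives
\[
\vartheta\ge\frac{t'-t}{C},\qquad\int_{I(t')}|\vartheta_u|\,du\le C(t'-t),\qquad \sup|\mathcal A|+\int|\mathcal A_u|\,du\le C.
\]
One integration by parts in $u$, including its boundary terms, now shows that
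\[
|\mathcal K(t,t')|\le C\min\Big\{1,\frac1{e|t-t'|}\Big\}.
\]
The integral of this bound over either variable is at most $C\log(2+e)/e$. By Schur's test and the definition of $\beta$, we conclude that $\|\mathcal T\chi\|_{L^2_u}\le C\beta$.

Since $|a-\chi|\le Cd$, Eq.~(\ref{duh}) gives
\[
\mathcal E_0(v)^{1/2}\le C\beta+C\int_0^vd\,dv',\qquad|b|\le C\alpha+C\int_0^vd\,dv'.
\]
Let $y(v)=\sup_{v'\le v}\mathcal E_0^{1/2}$, with $y=0$ for negative times. By the Cauchy--Schwarz inequality, for $t\le1$,
\[
\int_0^vd\,dv'\le Cy(v-t)+C\sqrt t\,y(v).
\]
Choosing $t$ small, we obtain $y(v)\le C\beta+Cy(v-t)$. After a bounded number of steps,
\begin{equation}
\mathcal E_0\le C\beta^2,\qquad|b|\le C\alpha.\label{E0}
\end{equation}

Next we differentiate Eq.~(\ref{db}):
\begin{equation}
\big(\ell-\tfrac32s_x+ie\phi\big)b_x=F,\qquad F=\tfrac12s_{xx}b-ieNQb-iw_xa-w^2b.\label{dbx}
\end{equation}
Using Eq.~(\ref{sxx}) and $|b|\le1$, we find $|F|\le C\Gamma|b_x|+C(\Gamma+e)|b|$. The inner edge of $\mathcal D$ is a characteristic and carries no flux of $|b_x|^2$, so
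\[
\mathcal E_1'=2\int_0^{X}\big[s_x|b_x|^2+\re(b_x^\dagger F)\big]dx\le C\Gamma\mathcal E_1+C(\Gamma+e)\beta\,\mathcal E_1^{1/2}.
\]
Therefore $\mathcal E_1\le C(1+e)^2\beta^2$. With Eqs.~(\ref{elem}) and (\ref{E0}), this proves $Y\le C\varepsilon$.

Equations (\ref{NQ}) and (\ref{Mest}) now give $|s-\hat s|\le C(\varepsilon+\beta|\chi|)$, whose time integral is at most $C\varepsilon$. Whenever $X\ge x_*$ we have $X'\le|s-\hat s|$, and so $X\le x_*+C\varepsilon$. For small $\varepsilon$ both bounds in (\ref{boot}) are improved, and by continuity they persist. Finally, integrating Eq.~(\ref{dbx}) along the rays bounds $b_x$ pointwise, so the solution continues up to $v_*$. We have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{There are $\varepsilon_0,C>0$, depending only on $L,k,Q_0,x_0,v_f,K$, such that if $|\hat M|,\hat Q\le K$ and $\varepsilon\le\varepsilon_0$, the Rastall--Maxwell--Dirac equations have a smooth solution in $\mathcal D$ with the above data. It satisfies $X\le x_*+1$ and}
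\begin{equation}
\begin{gathered}
|N-1|+|Q-\hat Q|\le C\varepsilon,\qquad|M-\hat M|+|s-\hat s|\le C(\varepsilon+\beta|\chi|),\\
\int_0^{v_*}\sup_x|s-\hat s|\,dv\le C\varepsilon.
\end{gathered}\label{main}
\end{equation}

The quantity $\varepsilon$ controls only the reflected wave. The changes of $\hat M$ and $\hat Q$ need not be small.

\section{Thermodynamics under charged fermion absorption}

From now on $M_0\ge M_e(Q_0)$, and $r_\pm$ and $\Phi$ refer to the initial black hole. We fix $r_0\in(0,r_-)$ and put $x_0=1/r_0$. We also fix $E>0$, $q>0$ and a maximal duration $\delta_0$. Let $f$ be real, smooth and supported in $(0,1)$, with $\int f^2=1$. For $n=1$ and $0<\delta\le\delta_0$, consider the pulse
\begin{equation}
\chi(v)=\sqrt{\frac q{e\delta}}\,f\Big(\frac v\delta\Big)\exp(-i\omega v),\qquad\omega=\frac{eE}q>0.\label{pulse}
\end{equation}
Its energy flux $\omega|\chi|^2$ is nonnegative at all times. The point $(\hat M,\hat Q)$ moves monotonically along the straight segment from $(M_0,Q_0)$ to
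\[
(M_1,Q_1)=(M_0+E,\ Q_0+q),
\]
which it reaches by $v=\delta$. We can take $K=\max\{M_1,Q_1\}$, and Eq.~(\ref{eps}) gives
\begin{equation}
\varepsilon\le q\Big(1+\frac1e\Big)\min\Big\{\delta,\ \frac{\log(2+e)}e\Big\}.\label{small}
\end{equation}
Hence Result 1 applies \emph{for every $e>0$ if the pulse is short enough, and for every duration if $e$ is large enough}. In the second case $\omega\delta\to\infty$, and the negative-frequency fraction of the pulse decays faster than any power of $\omega\delta$.

Equation (\ref{bdy}) shows that the energy of the wave is added to the enthalpy $M$, as argued in \cite{HOP}. For the comparison metric at the start of the pulse, the first law (\ref{first}) becomes
\begin{equation}
T\,dS=(\omega-e\Phi)\,|\chi|^2dv.
\end{equation}
The factor $\omega-e\Phi$ is the radial momentum $p_h^r$, which was taken to be positive in \cite{HHLL}. Result 1 shows that the wave is absorbed for either sign. In the comparison metric $J=(\omega-e\hat Q/r)|\chi|^2$, which is negative for $r<e\hat Q/\omega$. Charged null particles bounce at this radius \cite{Ori,KU}. The Dirac wave passes through it, as in the Klein paradox, and carries negative local energy inward.

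We now find the finite change of the entropy when $M_1>M_e(Q_1)$. Let $r_1$ be the outer horizon radius for $(M_1,Q_1)$, and fix any $v_f>\delta_0$. Convexity of $M_e$ gives $\hat M\ge M_e(\hat Q)$ throughout the pulse. Thus $\hat s\le0$ on the curve $x=1/r_e(\hat Q(v))$, and this curve is nonincreasing. The solution of $\hat X'=-\hat s(v,\hat X)$ with $\hat X(0)=x_0$ starts above the curve and cannot cross it. Therefore $1/r_e(Q_1)\le\hat X\le x_*$.

By Eq.~(\ref{main}) and Gronwall's inequality, $|X-\hat X|\le C\varepsilon$. For small $\varepsilon$ it follows that $v_*=v_f$, and that $X$ exceeds $1/r_1$ by a fixed amount. For $v\ge\delta$, the function $H$ differs by at most $C\varepsilon$ from the static function $H_1$ with parameters $(M_1,Q_1)$. The latter is positive on $[0,1/r_1)$ and has a simple zero at $1/r_1$. Hence the first zero of $H$, which is the apparent horizon, lies at $x=1/r_1+O(\varepsilon)$.

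Finally, $r_1<r_+$ holds exactly when $r_+>r_e(Q_1)$ and $\mu_{Q_1}(r_+)>M_1$. Since $\mu_{Q_1}(r_+)=M_0+\Phi q+q^2/2r_+$, we obtain the following.

\medskip\noindent\textbf{Result 2.} \emph{Let $M_0+E>M_e(Q_0+q)$, and fix $v_f>\delta_0$. For sufficiently small $\varepsilon$ and $\delta\le v\le v_f$, the ray $X$ lies inside the apparent horizon, whose entropy is $\pi r_1^2+O(\varepsilon)$. The value $\pi r_1^2$ is below the initial entropy if and only if}
\begin{equation}
r_e(Q_0+q)<r_+\qquad\text{\emph{and}}\qquad\omega<e\Big(\Phi+\frac q{2r_+}\Big).\label{slt}
\end{equation}

For a non-extremal black hole the first inequality holds for small $q$. Since $M_e(Q_1)<\mu_{Q_1}(r_+)$, there is then an interval of energies $E>0$ for which the second law is violated. For an extremal black hole the first inequality never holds. If its horizon survives the pulse with $M_1>M_e(Q_1)$, the entropy increases, in contrast to the conclusion of \cite{HHLL}.

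\section{Weak cosmic censorship conjecture under charged fermion absorption}

We turn to the case
\begin{equation}
M_0+E<M_e(Q_0+q).\label{over}
\end{equation}
This inequality alone does not expose the singularity, since matter that bounces can produce the same total mass and charge while the horizon survives. We must follow the light rays.

By Eqs.~(\ref{mu}) and (\ref{over}), $H_1$ has a positive minimum $c_1$ on $[0,\infty)$. The number $x_*$ does not depend on $v_f$, so we may choose
\[
v_f=\delta_0+\frac{4(x_*+2)}{c_1}.
\]
For small $\varepsilon$, Result 1 gives $s\ge c_1/2-C\varepsilon\ge c_1/4$ at every point of $\mathcal D$ with $v\ge\delta$. No symmetry sphere there is trapped or marginally trapped. Moreover $X\le x_*+1$, and $X'\le-c_1/4$ for $v\ge\delta$. Hence $X$ reaches zero at a time $v_*<v_f$. Every outgoing ray that has $r\ge r_0$ at $v=0$ reaches the boundary no later than this.

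For $v\le0$ the ray $X$ obeys $dr/dv=h/2$ in the exact metric (\ref{bh}). Since $h>0$ on $(0,r_0]$ and $h\sim Q_0^2/r^2$ near zero, the ray leaves $r=0$ at the finite advanced time
\[
v=-\int_0^{r_0}\frac{2\,dr}{h(r)}.
\]
The Kretschmann scalar diverges there like $r^{-8}$. This proves our main conclusion.

\medskip\noindent\textbf{Result 3.} \emph{Let $\lambda<1/4$, $\Lambda<0$, $Q_0>0$ and $M_0\ge M_e(Q_0)$, and let $E,q>0$ satisfy (\ref{over}). If the right side of (\ref{small}) is sufficiently small, the pulse (\ref{pulse}) produces a smooth solution of the Rastall--Maxwell--Dirac equations that is exactly the initial black hole for $v\le0$ and contains a null geodesic from its singularity to the AdS boundary. The entire region $r\ge r_-$ of the initial spacetime, including both horizons, is visible from the boundary. This holds whether the boundary is transparent or reflecting after the pulse.}
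\medskip

Since $M_e$ is unbounded, condition (\ref{over}) can be met for every black hole and every $E>0$. Since $M_e$ grows faster than linearly, it can even be met at any prescribed ratio $\omega/e=E/q$. For an extremal black hole, convexity gives $M_e(Q_0+q)\ge M_0+\Phi q$, so every $q>0$ with $0<\omega<e\Phi$ satisfies it. The threshold in (\ref{over}) is sharp in the sense of Result 2: if the inequality is reversed, the ray stays hidden for any prescribed time once $\varepsilon$ is small enough.

The pulse (\ref{pulse}) treats the Dirac field as a classical wave of arbitrary amplitude, and one may ask whether it works only because many fermions occupy one state. We now show that this is not the reason.

Choose $f$ with $f^2(t)+f^2(t+\frac12)=2$ on $[0,\frac12]$. For example, take $f(t)=\sqrt2\sin\theta(t)$ and $f(t+\frac12)=\sqrt2\cos\theta(t)$, where $\theta$ rises smoothly from $0$ to $\pi/2$ and is constant near the ends of the interval. For $n$ shells, set $q=2ken$, $\omega=eE/q$, $\delta=4\pi n/\omega$, and
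\begin{equation}
\chi_j=\sqrt{\frac{2k}\delta}\,f\Big(\frac v\delta\Big)\exp(-i\omega_jv),\qquad\omega_j=\omega+\frac{4\pi}\delta\Big(j-\frac{n+1}2\Big),\qquad j=1,\dots,n.\label{slater}
\end{equation}
The condition on $f$ gives $\int f^2(t)\exp(4\pi imt)\,dt=0$ for every nonzero integer $m$, and so
\[
\int\bar\chi_j\chi_{j'}\,dv=2k\,\delta_{jj'}.
\]
Thus the $2kn$ incident one-particle states are orthonormal, and each is occupied once. All $\omega_j$ lie in $(\omega/2,3\omega/2)$ and their mean is $\omega$. The functions $|\chi|$, $\hat M$ and $\hat Q$ are therefore the same as for the pulse (\ref{pulse}). Because $\omega_j\delta\ge2\pi n$, the total negative-frequency content of all the states decays faster than any power of $n$.

Now keep $e$ and $k$ fixed, and let $(M_0,Q_0,L,E,q,r_0)$ be $\sigma$ times a fixed set of values satisfying (\ref{over}). The relation $q=2ken$ makes $\sigma$ proportional to $n$. The duration $\delta=2\pi q^2/(ke^2E)$ is also proportional to $\sigma$. The equations of Section 3 are invariant under
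\[
(v,r,M,Q,L)\to\sigma^{-1}(v,r,M,Q,L),\qquad e\to\sigma e,\qquad a\to\sigma^{-1/2}a,\qquad b\to\sigma^{-3/2}b.
\]
After this rescaling the geometry and the duration are fixed, while the fermion charge tends to infinity with $n$. Equation (\ref{small}) gives $\varepsilon=O(n^{-1}\log n)$. The constants of Result 1 do not depend on $n$, so the proof of Result 3 applies.

\medskip\noindent\textbf{Result 4.} \emph{Fix $e>0$, $k\ge1$ and the ratios $M_0:Q_0:L:E:q$, subject to $M_0\ge M_e(Q_0)$ and (\ref{over}). For all sufficiently large $n$, the conclusions of Result 3 hold for the $2kn$ orthonormal, singly occupied states (\ref{slater}), with $q=2ken$.}

\section{Discussion and conclusions}

We have solved the fermion absorption problem for the charged AdS black hole in Rastall gravity with full backreaction, for short pulses and for large black holes. In these regimes almost the whole wave is absorbed, and the geometry follows the charged Vaidya metric through the region of negative local energy. The entropy decreases under the conditions (\ref{slt}), and the singularity becomes visible under the condition (\ref{over}). The test-field violation of Refs.~\cite{Duztas,Toth} thus has a counterpart in the nonlinear theory, and it extends to black holes arbitrarily far from extremality. The extremal black hole, which was found to be safe in \cite{HHLL}, can be overcharged as well. All of these statements include Einstein gravity at $\lambda=0$.

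Our solutions are spherically symmetric and the fermions are massless. The singularity that becomes visible is that of the initial stationary black hole, and we have not studied perturbations of its inner horizon in the infinite past. Result 2 covers arbitrarily long but finite times, and the borderline case $M_1=M_e(Q_1)$ is not decided.

There is no conflict with Refs.~\cite{SW,WJ,WKL,LWL,FYY}, or with formulations of the WCCC that assume an energy condition, since the classical Dirac field violates that assumption. Nor do we claim that a real black hole can be destroyed. Our source is the sum over the occupied wave functions, without exchange terms and without the Dirac sea. In the quantum theory the black hole spontaneously emits fermions in the modes $\omega<e\Phi$ \cite{Gibbons}, and Hod has argued, for rotating black holes, that such emission outweighs what can be sent in \cite{Hod}. Results 3 and 4 show that neither classical backreaction nor the exclusion principle among the incident fermions is enough to protect the horizon. Its protection has to come from quantum effects that this model leaves out.

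\end{document}
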